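# A short proof of the two-ends Furstenberg estimate in the plane

Claude

*Autonomous unpublished manuscript*

**Abstract.** We deduce the two-ends Furstenberg estimate of Wang and Wu, for all Katz–Tao exponents $t$, directly from the Furstenberg set estimate of Ren and Wang. The proof follows one quantity through the scales: the $t$-dimensional Hausdorff content of the lines restricted to a vertical strip. For $t>1$ it also improves the dependence on the two-ends scale.

## 1. Introduction

Let $\delta\in(0,1)$ and let $L$ be a finite set of lines meeting the unit disc. We use the usual metric on lines. For bounded slopes it is comparable to the Euclidean distance between the pairs (slope, intercept). The set $L$ is a *Katz–Tao $(\delta,t,K)$-set* if every ball of radius $r\in[\delta,1]$ contains at most $K(r/\delta)^t$ of its lines.

A *shading* assigns to each $\ell\in L$ a nonempty union of $\delta$-balls $Y(\ell)\subset N_\delta(\ell)\cap B(0,1)$. It is *$(\varepsilon_1,\varepsilon_2,K)$-two-ends* if $|Y(\ell)\cap T|\le K\delta^{\varepsilon_2}|Y(\ell)|$ for every $\ell\in L$ and every $\delta\times\delta^{\varepsilon_1}$-tube $T\subset N_\delta(\ell)$. Put
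$$
\gamma_{Y,u}=\sup_{\ell\in L,\ x\in\ell,\ r\in[\delta,1]}(\delta/r)^{u}\,\delta^{-2}|Y(\ell)\cap B(x,r)|.
$$

**Theorem 1.** *Let $t\in(0,2]$, $t^*=\min\{t,2-t\}$ and $0<\varepsilon_2<\varepsilon_1<1$. Let $L$ be a Katz–Tao $(\delta,t,K)$-set of lines with an $(\varepsilon_1,\varepsilon_2,K)$-two-ends shading such that $|Y(\ell)|\ge\lambda\delta$ for all $\ell\in L$. Then for every $\varepsilon>0$,*
$$
\Big|\bigcup_{\ell\in L}Y(\ell)\Big|\ \ge\ c\,\delta^{\varepsilon}\,\delta^{t^*\varepsilon_1/2}\,\lambda^{1/2}\,\delta^{(t-1)/2}\,\gamma_{Y,t^*}^{-1/2}\sum_{\ell\in L}|Y(\ell)|, \tag{1}
$$
*where $c=c(\varepsilon,\varepsilon_2,K)>0$.*

### Previous results

Wang and Wu proved the case $t=1$ in [WW1]. The main theorem of [WW2] is (1) for $t\in(0,2)$, with $\delta^{t\varepsilon_1/2}$ in place of $\delta^{t^*\varepsilon_1/2}$. Since $t^*\le t$, Theorem 1 contains it. Their proof combines the Ren–Wang theorem [RW] with a structure theorem of Demeter and Wang [DW, Theorem 5.4], a broad–narrow argument, and an induction on scales with three cases.

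The simplest earlier proof that I know is due to O'Regan, Wu and Yi [OWY]. It also covers transversal families of curves, which are not treated here. They replace the Demeter–Wang theorem by a scale selection lemma, derived from the Furstenberg estimate and a further incidence theorem of Orponen and Shmerkin [OS2, Theorem 1.4]. Their proof retains a preliminary two-ends reduction, branching functions, and an induction on scales with a dichotomy inside each intermediate square. One branch of the dichotomy requires a new, thickened shading.

### What is new

The proof below uses only the Ren–Wang theorem and three short lemmas, all proved here. It needs no other incidence theorem, no branching functions, no broad–narrow argument, no dichotomy and no thickened shadings. The induction is replaced by a product of boundedly many instances of one inequality, Lemma 3. The factor $\delta^{t^*\varepsilon_1/2}$, which improves on [WW2] and [OWY] when $t>1$, comes at no extra cost.

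Any proof must use or reprove the Furstenberg estimate. Indeed, for about $\delta^{-t}$ lines shaded by Katz–Tao $(\delta,s)$-sets of about $\delta^{-s}$ balls, with $0<s\le t^*$, (1) gives the sharp Furstenberg exponent $(3s+t)/2$.

### The idea

Restrict the lines to a vertical strip and stretch the strip horizontally to unit width. The resulting lines need not form a Katz–Tao set, so we measure them by their $t$-dimensional content instead of counting them. Sum this content over all strips of width $r$, using in each strip only the lines shaded there.

For $r=1$, the sum is about $\delta^t$ times the number of lines. For $r=\delta$, it is at most $\delta^t$ times the number of shaded squares. The Ren–Wang theorem compares the sums at two widths whenever the shadings are $s$-dimensional between those widths. Finally, the scales of any shading split into boundedly many ranges of this kind.

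## 2. Notation and the Ren–Wang theorem

Fix $t\in(0,2]$ and a positive integer $n$. Implicit constants may depend on $t,n,K,\varepsilon_2$, and the exponent $s$ always lies in $\{0,\frac1n,\dots,1\}$. In Sections 2–4 all scales are powers of two, $\delta$ is small, and $\delta\le\rho\le1$. Let $\Lambda=1+\log_2(1/\delta)$, the number of scales in $[\delta,1]$. We write $U\lessapprox V$ if $U\le C_\kappa\delta^{-\kappa}V$ for every $\kappa>0$.

Let $\mathcal D_\rho$ be the set of dyadic intervals $J=[x_J,x_J+\rho)\subset[0,1)$. A nonempty finite set $Z$ of dyadic $\rho$-intervals (or $\rho$-squares) is a *$(\rho,s,C)$-set* if every dyadic interval (or square) of side $w\ge\rho$ contains at most $Cw^s\,\#Z$ of its members. We say *$(\rho,s)$-set* when $C\le\Lambda^{O(1)}$.

We identify the line $y=ax+b$ with the function $\ell(x)=ax+b$ and with the point $(a,b)$. A *$(\rho,s)$-configuration* $(A,X)$ is a finite set of lines $A\subset[0,1)^2$ together with a $(\rho,s)$-set $X(\ell)\subset\mathcal D_\rho$ for each $\ell\in A$. Let $\mathcal N(A,X)$ be the number of dyadic $\rho$-squares that meet
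$$
\{(x_J,\ell(x_J)):\ \ell\in A,\ J\in X(\ell)\}.
$$

A *dyadic $\rho$-tube* is the union of the lines whose parameters lie in a given dyadic $\rho$-square meeting $[-1,1]\times\mathbb R$. A set of tubes is a $(\rho,s,C)$-set if the corresponding set of squares is.

**Theorem (Ren–Wang [RW, Theorem 4.1]).** *Given $s\in(0,1]$, $t\in(0,2]$ and $\kappa>0$, there is $\eta>0$ such that the following holds for all small enough $\rho$. Let $\mathcal P$ be a $(\rho,t,\rho^{-\eta})$-set of dyadic $\rho$-squares in $[0,1)^2$. For each $p\in\mathcal P$, let $\mathcal T(p)$ be a $(\rho,s,\rho^{-\eta})$-set of $\sim M$ dyadic $\rho$-tubes meeting $p$. Then*
$$
\#\bigcup_{p\in\mathcal P}\mathcal T(p)\gtrsim_\kappa \rho^{\kappa-\min\{t,\frac{s+t}2,1\}}M .
$$

Define
$$
f(s)=\min\Big\{s+t,\frac{3s+t}2,s+1\Big\}=\frac{3s+t-\max\{s-t^*,0\}}2\qquad(s>0),
$$
and, separately,
$$
f(0)=\max\{t-1,0\}=\frac{t-t^*}2.
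$$
We use the theorem in the following dual form. *If $s>0$, $(A,X)$ is a $(\rho,s)$-configuration, and the dyadic $\rho$-squares meeting $A$ form a $(\rho,t)$-set, then*
$$
\mathcal N(A,X)\gtrapprox\rho^{-f(s)}. \tag{2}
$$

To see this, keep one line in each square, and pigeonhole so that $\#X(\ell)\sim M$ for all remaining lines. Necessarily $M\gtrapprox\rho^{-s}$. If $\ell(x_J)\in[y,y+\rho)$, then the point $\ell=(a,b)$ lies in the tube with parameter square $[-x_J,-x_J+\rho)\times[y,y+\rho)$. The tubes so obtained from one line form a $(\rho,s)$-set, and there are at most $\mathcal N(A,X)$ tubes in all.

Now fix $\kappa>0$. If $\rho\ge\delta^{\kappa/2}$, then $\mathcal N(A,X)\ge1\ge\delta^\kappa\rho^{-f(s)}$. Otherwise $\Lambda^{O(1)}\le\rho^{-\eta}$ for small $\delta$, and the theorem applies. This proves (2).

## 3. Content

For a finite set $A\subset[0,1)^2$, define its *content* by
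$$
H_\rho(A)=\min\Big\{\sum_{Q\in\mathcal Q}\operatorname{side}(Q)^t:\ \mathcal Q\text{ is a cover of $A$ by dyadic squares of side}\ge\rho\Big\}.
$$
Content is subadditive, and an optimal cover uses only subsquares of $[0,1)^2$.

The first lemma removes the hypothesis on $A$ from (2). It combines two standard devices: the discrete Frostman lemma (see [FO]) and random translation (compare [DW], [WW2]).

**Lemma 2.** *Every $(\rho,s)$-configuration satisfies $\mathcal N(A,X)\gtrapprox\rho^{-f(s)}H_\rho(A)$.*

*Proof.* Suppose $s=0$. The lines with $(x_J,\ell(x_J))$ in a given $\rho$-square lie in a strip of width at most $\rho$ in $[0,1)^2$. This strip is covered by $O(1/\rho)$ squares of side $\rho$, and also by the unit square. These lines therefore have content $\lesssim\min\{\rho^{t-1},1\}=\rho^{f(0)}$, and subadditivity gives the claim.

Now let $s>0$ and $A\neq\emptyset$. Keep one line in each dyadic $\rho$-square and move it to the lower left corner. This preserves $H_\rho(A)$ and increases $\mathcal N$ by at most a constant factor. So assume $A\subset G:=\rho\mathbb Z^2\cap[0,1)^2$.

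Let $S\subset A$ be maximal subject to $\#(S\cap Q)\le2(w/\rho)^t$ for all dyadic squares $Q$ of side $w\in[\rho,1]$. Every $\ell\in A$ lies in such a square with $\#(S\cap Q)\ge(w/\rho)^t$: take $w=\rho$ if $\ell\in S$, and use maximality otherwise. The maximal squares with this property are disjoint and cover $A$. Hence
$$
H_\rho(A)\le\rho^t\,\#S .
$$

Put $q=\lceil\rho^{-t}/\#S\rceil$, so that $\rho^{-t}\le q\,\#S\le3\rho^{-t}$. Choose $v_1,\dots,v_q\in G$ independently and uniformly. Consider the $q\,\#S$ points $\ell+v_i \bmod \mathbb Z^2$ of $G$, where $\ell\in S$, counted with multiplicity.

Fix one of these points. The dyadic $w$-square containing it holds at most $8(w/\rho)^t$ points of the same translate. In expectation it holds at most $q\,\#S\,w^2\le3(w/\rho)^t$ points of the other translates. Call the point *good* if, for every $w\in[\rho,1]$, this square holds at most $22\Lambda(w/\rho)^t$ points. By Markov's inequality, each point is good with probability at least $1/2$. Fix $v_1,\dots,v_q$ for which at least half of the points are good.

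Let $U$ be the set of good points. Each has multiplicity at most $22\Lambda$, so $\#U\ge\rho^{-t}/(44\Lambda)$. Thus the $\rho$-squares meeting $U$ form a $(\rho,t)$-set. Give each line of $U$ the set $X(\ell)$ of a line $\ell\in S$ from which it came.

The set $U$ is covered by $4q$ translates of $S$. Adding a fixed affine function to all lines shifts each set $\{\ell(x_J):J\in X(\ell)\}$, with $J$ fixed, by a constant. It therefore at most doubles $\mathcal N$. By (2),
$$
8q\,\mathcal N(A,X)\ge\mathcal N(U,X)\gtrapprox\rho^{-f(s)}.
$$
Since $1/q\ge\rho^t\#S/3\ge H_\rho(A)/3$, the lemma follows. ∎

For a dyadic interval $J\subset[0,1)$, the restriction of $\ell=(a,b)$ to $J$, stretched to unit width, is
$$
\ell_J(x)=\ell(x_J+|J|x),\qquad\text{that is,}\qquad \ell_J=\big(|J|a,\ \ell(x_J)\big).
$$
The map $\ell\mapsto\ell_J$ is injective and sends the triangle $\Omega=\{(a,b):a,b\ge0,\ a+b<1\}$ into itself.

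The next lemma is the main step. In it, content is measured down to scale $\delta$, which may be much smaller than $\rho$.

**Lemma 3.** *Let $(A,X)$ be a $(\rho,s)$-configuration with $A\subset\Omega$, and put $A_J=\{\ell_J:\ell\in A,\ J\in X(\ell)\}$. Then*
$$
\sum_{J\in\mathcal D_\rho}H_\delta(A_J)\gtrapprox\rho^{\,t-f(s)}H_\delta(A).
$$

*Proof.* Take an optimal cover of each $A_J$. For $w\in[\delta,1]$, let $P_w$ be the set of pairs $(J,Q)$ such that $Q$ is a square of side $w$ in the cover of $A_J$. Then
$$
\sum_JH_\delta(A_J)=\sum_ww^t\,\#P_w .
$$
Say that $\ell$ *uses* $(J,Q)$ if $\ell_J\in Q$. If $\ell=(a,b)$ and $\ell'=(a',b')$ use the same pair $(J,Q)\in P_w$, then
$$
|\ell(x_J)-\ell'(x_J)|<w,\qquad|a-a'|<w/\rho,\qquad\text{and hence}\quad|b-b'|<2w/\rho. \tag{3}
$$

For each $\ell\in A$, pigeonholing gives a scale $w(\ell)$ and a set $X'(\ell)\subset X(\ell)$ with $\#X'(\ell)\ge\#X(\ell)/\Lambda$, such that $\ell$ uses a pair $(J,Q)\in P_{w(\ell)}$ for every $J\in X'(\ell)$. The set $X'(\ell)$ is again a $(\rho,s)$-set.

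For a dyadic square $R$ of side $w/\rho$, possibly larger than $1$, let
$$
A_{w,R}=\{\ell\in A\cap R: w(\ell)=w\}.
$$
Let $P_{w,R}\subset P_w$ consist of the pairs used by lines of $A_{w,R}$. The sets $A_{w,R}$ partition $A$. By (3), each pair lies in $O(1)$ of the sets $P_{w,R}$.

Let $v$ be the lower left corner of $R$, and rescale $R$ to $[0,1)^2$ by $\tilde\ell=(\rho/w)(\ell-v)$. Let $\tilde A$ be the image of $A_{w,R}$, and give $\tilde\ell$ the set $X'(\ell)$. By the first inequality in (3), the values $\tilde\ell(x_J)$ arising from one pair $(J,Q)$ lie in an interval of length $\rho$. Therefore
$$
\mathcal N(\tilde A,X')\le2\,\#P_{w,R}.
$$
Dyadic subsquares of $[0,1)^2$ of side at least $\rho$ pull back to dyadic squares of side at least $w\ge\delta$. Therefore
$$
H_\delta(A_{w,R})\le(w/\rho)^tH_\rho(\tilde A).
$$
Lemma 2, applied to $(\tilde A,X')$, now gives
$$
w^t\,\#P_{w,R}\gtrapprox\rho^{\,t-f(s)}H_\delta(A_{w,R}).
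$$
Sum over $w$ and $R$, and use subadditivity. ∎

## 4. Choosing the scales

We run Wolff's two-ends selection ([W]; see also [T]) with the exponents $\frac1n,\frac2n,\dots,1$ in turn. This takes the place of the multiscale decompositions of branching functions that go back to Shmerkin [S].

For $X\subset\mathcal D_\delta$ and $r\geq\delta$, let $\mathcal D_r(X)$ be the set of intervals of $\mathcal D_r$ that contain a member of $X$.

**Lemma 4.** *Let $X\subset\mathcal D_\delta$ be nonempty, and let $m(I)$ be the number of its members contained in $I$. There are a nonempty $X'\subset X$, scales $1=r_0\ge r_1\ge\dots\ge r_n=\delta$, and powers of two $m_0,\dots,m_n\in[1,1/\delta]$ with the following properties, where $\rho_j=r_{j+1}/r_j$.*

* **(a)** *For $j\le n$ and $I\in\mathcal D_{r_j}(X')$, we have $m_j\le m(I)<2m_j$. In particular $m_0\sim\#X$ and $m_n=1$.*
* **(b)** *For $j<n$, we have $\rho_j^{-j/n}\ge\frac12\rho_j^{1/n}\,m_j/m_{j+1}$.*
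* **(c)** *For $j<n$ and $I\in\mathcal D_{r_j}(X')$, the intervals of $\mathcal D_{r_{j+1}}(X')$ inside $I$ form a $(\rho_j,j/n)$-set once $I$ is rescaled to $[0,1)$.*

*Proof.* For $p\in X$ put $I_0(p)=[0,1)$. For $j=1,\dots,n$, let $I_j(p)$ be the shortest maximizer of $m(I)|I|^{-j/n}$ among the dyadic intervals $I$ with $p\subset I\subset I_{j-1}(p)$. Since $m(I)\le|I|/\delta$, we have $I_n(p)=p$.

Put $\theta=\Lambda^{-2n}$. By pigeonholing there are numbers $r_j,m_j$ and at least $\theta\,\#X$ elements $p$ such that
$$
|I_j(p)|=r_j\quad\text{and}\quad m_j\le m(I_j(p))<2m_j\qquad\text{for all }j.
$$
Keep only these elements. Then, as long as some $I\in\mathcal D_{r_j}$ with $j<n$ contains at least one but fewer than $\theta\,m(I)/(2n)$ surviving elements, delete those elements. Each pair $(j,I)$ is treated at most once, so at most $\theta\,\#X/2$ elements are deleted. Let $X'\ne\emptyset$ be what remains.

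Every $I\in\mathcal D_{r_j}(X')$ equals $I_j(p)$ for each $p\in X'$ inside it. This gives (a). Comparing $I_{j+1}(p)$ with its competitor $I_j(p)$ gives $2m_{j+1}\ge\rho_j^{(j+1)/n}m_j$, which is (b).

For (c), let $Z$ be the set of intervals in question. The interval $I$ contains at least $\theta\,m(I)/(2n)$ elements of $X'$. So (a) gives
$$
\#Z\ge\frac{\theta\,m(I)}{4n\,m_{j+1}}.
$$
Suppose a dyadic interval $I'\subset I$ contains a member of $Z$. Then it contains some $p\in X'$, and the maximality of $I=I_j(p)$ gives $m(I')\le(|I'|/|I|)^{j/n}m(I)$. (For $j=0$ this inequality is trivial.) By (a), the number of members of $Z$ inside $I'$ is at most
$$
\frac{m(I')}{m_{j+1}}\le\frac{4n}{\theta}\Big(\frac{|I'|}{|I|}\Big)^{j/n}\#Z .
$$
Since $4n/\theta\le\Lambda^{O(1)}$, this proves (c). ∎

## 5. Proof of Theorem 1

Fix an integer $n>\max\{2/\varepsilon,1/\varepsilon_2\}$. We may assume that $\delta$ is small, since otherwise (1) holds with a small $c$. We may also let $c$ depend on $t$. Indeed, increasing $t$ by $\tau$ preserves the hypotheses and changes the right side of (1) by a factor $\delta^{O(\tau)}$, so finitely many values of $t$ suffice for each $\varepsilon$. Write $\gamma=\gamma_{Y,t^*}$.

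**Step 1: Coordinates.** Split the directions into four arcs of length $\pi/4$, and keep the class of lines with the largest $\sum|Y(\ell)|$. Rotate so that their slopes lie in $[0,1]$, and apply the map $(x,y)\mapsto(\frac{x+2}4,\frac{y+4}8)$. Now $L\subset\Omega$ and the shadings lie in $[0,1)^2$. Round $\delta$ down to a power of two, leaving the shadings as they are. These operations affect only constants.

Let $X(\ell)\subset\mathcal D_\delta$ consist of the intervals that meet the projection of $Y(\ell)$ to the $x$-axis. Let $m_\ell(I)$ count those inside $I$. For $J\in X(\ell)$, an $O(\delta)$-neighbourhood of $(x_J,\ell(x_J))$ contains all of $Y(\ell)\cap(J\times\mathbb R)$, and it meets $Y(\ell)$ in area $\gtrsim\delta^2$. Hence
$$
\#X(\ell)\sim\delta^{-2}|Y(\ell)|,\qquad \Big|\bigcup_{\ell\in L}Y(\ell)\Big|\gtrsim\delta^2\,\mathcal N(L,X). \tag{4}
$$
For the same reason, the definition of $\gamma$ and the two-ends condition give, for dyadic intervals $I$ with $\delta\le|I|\le1$,
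$$
m_\ell(I)\lesssim\gamma\,(|I|/\delta)^{t^*}, \tag{5}
$$
$$
m_\ell(I)\lesssim\delta^{\varepsilon_2}\,\#X(\ell)\qquad\text{if }|I|\le\delta^{\varepsilon_1}. \tag{6}
$$

**Step 2: Scales.** Apply Lemma 4 to each $X(\ell)$, obtaining $X'(\ell)$. There are at most $\Lambda^{2n+2}$ possible sequences $(r_j,m_j)_{j=0}^n$. By pigeonholing and (4), one sequence is shared by a set $A\subset L$ with
$$
m_0\,\#A\gtrapprox\delta^{-2}\sum_{\ell\in L}|Y(\ell)|,\qquad m_0\gtrsim\lambda/\delta. \tag{7}
$$
Lemma 4(b) with $j=0$ gives $m_1\gtrsim\delta^{1/n}\,\#X(\ell)$ for $\ell\in A$. Since $1/n<\varepsilon_2$ and $\delta$ is small, Lemma 4(a) and (6) force
$$
r_1>\delta^{\varepsilon_1}. \tag{8}
$$
This is the only use of the two-ends condition.

**Step 3: Telescoping.** For $0\le j\le n$ put
$$
\Phi_j=\sum_{I\in\mathcal D_{r_j}}H_\delta\big(\{\ell_I:\ \ell\in A,\ I\in\mathcal D_{r_j}(X'(\ell))\}\big).
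$$
A square of side $w\ge\delta$ contains $\lesssim(w/\delta)^t$ lines of $A$, so
$$
\Phi_0=H_\delta(A)\gtrsim\delta^t\,\#A .
$$
If $|I|=\delta$, then $\ell_I\in[0,\delta)\times\{\ell(x_I)\}$. Covering by $\delta$-squares therefore gives
$$
\Phi_n\le\delta^t\,\mathcal N(L,X).
$$

For each $I\in\mathcal D_{r_j}$, apply Lemma 3 to the lines $\ell_I$ appearing in $\Phi_j$, equipped with the $(\rho_j,j/n)$-sets from Lemma 4(c). Note that $(\ell_I)_J=\ell_{J'}$, where $J'=x_I+|I|J$. Summing over $I$ thus gives
$$
\Phi_{j+1}\gtrapprox\rho_j^{\,t-f(j/n)}\,\Phi_j .
$$
As $n$ is fixed, we may multiply these $n$ inequalities. We obtain
$$
\mathcal N(L,X)\gtrapprox\#A\,\prod_{j=0}^{n-1}\rho_j^{\,t-f(j/n)}. \tag{9}
$$

**Step 4: The product.** Let $k$ be the least positive integer with $k/n\ge t^*$, so $k\le n$. By the definition of $f$,
$$
t-f(j/n)=\frac t2+\begin{cases}\ \ t^*/2,&j=0,\\ -3j/(2n),&0<j<k,\\ -j/n-t^*/2,&k\le j<n.\end{cases}
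$$
So the product in (9) equals
$$
\delta^{t/2}\,r_1^{t^*/2}\,\Big(\prod_{j<k}\rho_j^{-j/n}\Big)^{3/2}\Big(\prod_{j\ge k}\rho_j^{-j/n}\Big)\Big(\frac{r_k}\delta\Big)^{t^*/2}.
$$
By Lemma 4(b),
$$
\prod_{j<k}\rho_j^{-j/n}\gtrsim r_k^{1/n}\,\frac{m_0}{m_k},\qquad \prod_{j\ge k}\rho_j^{-j/n}\gtrsim\Big(\frac{\delta}{r_k}\Big)^{1/n}m_k .
$$
Therefore
$$
\mathcal N(L,X)\gtrapprox\delta^{3/(2n)}\,\delta^{t/2}\,r_1^{t^*/2}\,\big[m_k(\delta/r_k)^{t^*}\big]^{-1/2}\,m_0^{3/2}\,\#A .
$$
The quantity in square brackets is $\lesssim\gamma$, by Lemma 4(a) and (5). Inserting (4), (7) and (8), we get
$$
\Big|\bigcup_{\ell\in L}Y(\ell)\Big|\gtrapprox\delta^{3/(2n)}\,\delta^{t^*\varepsilon_1/2}\,\lambda^{1/2}\,\delta^{(t-1)/2}\,\gamma^{-1/2}\sum_{\ell\in L}|Y(\ell)| .
$$
Since $3/(2n)<\varepsilon$, this proves (1). ∎

## References

[DW] C. Demeter and H. Wang, *Szemerédi–Trotter bounds for tubes and applications*, arXiv:2406.06884.

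[FO] K. Fässler and T. Orponen, *On restricted families of projections in $\mathbb R^3$*, Proc. London Math. Soc. 109 (2014).

[OS1] T. Orponen and P. Shmerkin, *On the Hausdorff dimension of Furstenberg sets and orthogonal projections in the plane*, Duke Math. J. 172 (2023). The rescaling of the square $R$ in Lemma 3 is the standard one used in the induction on scales of this paper.

[OS2] T. Orponen and P. Shmerkin, *Furstenberg-type estimates under mild non-concentration assumptions*, arXiv:2603.19171.

[OWY] W. O'Regan, S. Wu and G. Yi, *Two-ends Furstenberg inequality for transversal families and applications to Fourier decay*, arXiv:2607.08461.

[RW] K. Ren and H. Wang, *Furstenberg sets estimate in the plane*, arXiv:2308.08819.

[S] P. Shmerkin, *A non-linear version of Bourgain's projection theorem*, J. Eur. Math. Soc. 25 (2023).

[T] T. Tao, *The two-ends reduction for the Kakeya maximal conjecture*, blog post, What's new, 2009.

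[W] T. Wolff, *An improved bound for Kakeya type maximal functions*, Rev. Mat. Iberoamericana 11 (1995).

[WW1] H. Wang and S. Wu, *Restriction estimates using decoupling theorems and two-ends Furstenberg inequalities*, arXiv:2411.08871.

[WW2] H. Wang and S. Wu, *Two-ends Furstenberg estimates in the plane*, arXiv:2509.21869.
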